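\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Routing in Random Order:\\ The Optimal Competitive Ratio for Online Congestion Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the competitive ratio of online congestion minimization in directed networks when requests arrive in random order. On networks with $m$ edges it equals $(1+o(1))\ln m/\ln\ln m$. The best unconditional lower bound previously known was $\Omega(\sqrt{\log m})$, and the upper bound was known only up to constant factors. Our lower bound holds for randomized algorithms with unlimited computation, on acyclic networks with unit demands and capacities. The matching algorithm is deterministic, needs neither the number of requests nor the optimal value, and applies whenever each request chooses among arbitrary load vectors. We also show that the ratio is $\Theta(p/\log p)$ for the $\ell_p$ norm of the loads, and $\Theta(\log m/\log\log m)$ for i.i.d.\ requests from an unknown distribution. If the distribution is known, the ratio remains $\Theta(\log m/\log\log m)$ for arbitrary load vectors and is $\Omega(\sqrt{\log m/\log\log m})$ for routing. Hence the doubly logarithmic guarantee for graph balancing extends to neither problem.
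\end{abstract}

\begin{flushright}
\emph{``Life can only be understood backwards; but it must be lived forwards.''}\\
--- S\o ren Kierkegaard
\end{flushright}

\section{Introduction}

Many systems must commit shared resources to a request before seeing the next one. A carrier sets up a circuit, a data center places a flow, and a dispatcher books a sequence of track segments. In each case one decision occupies many resources at once, and performance is governed by the most heavily used resource. If an adversary controls the order of the requests, an online algorithm loses a factor $\Theta(\log m)$ against the best routing in hindsight, where $m$ is the number of resources \cite{AAFPW}. Real demand is seldom ordered so maliciously, which leads to a basic question: \emph{how much of this loss disappears when requests arrive at random?}

When each decision occupies a single resource, randomness can help a great deal. For graph balancing with i.i.d.\ requests from a known distribution, the optimal ratio is $\Theta(\log\log m)$ \cite{BPSS}. Routing is less well understood. In the random-order model, exponential potentials give a ratio of $O(\log m/\log\log m)$ \cite{Thang,IKLPP}. The evidence that this is tight has come from offline hardness of approximation \cite{CGKT}, which places no limit on an online algorithm with unrestricted computation. To our knowledge, the best unconditional lower bound has been $\Omega(\sqrt{\log m})$, inherited from graph balancing \cite{IKLPP}. We close this gap, including the leading constant.

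\subsection{Our Contributions}

Our results are of three kinds.
\begin{enumerate}
\item \emph{Lower bounds}: We give one family of acyclic networks that yields unconditional lower bounds for routing in random order, under unknown i.i.d.\ arrivals, and under known i.i.d.\ arrivals.
\item \emph{Algorithmic}: We give a greedy policy with the optimal leading constant in random order. It avoids the constant factors that are usually lost by guessing the optimum and by restarting halfway through the input.
\item \emph{Structural}: We show that for arbitrary load vectors, full knowledge of the request distribution improves the worst-case ratio by at most a constant factor over random order.
\end{enumerate}

\noindent\textbf{Organization of the paper:}
Section~\ref{sec:setting} defines the problems and summarizes the bounds. Section~\ref{sec:policy} develops the potential function and the policy. Section~\ref{sec:random} treats random order, and Section~\ref{sec:iid} treats i.i.d.\ arrivals. The main result, proved in Section~\ref{sec:random}, is the following.

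\begin{theorem}[Informal]
The optimal competitive ratio for online routing in random order, on directed networks with $m$ edges, is $(1+o(1))\ln m/\ln\ln m$.
\end{theorem}

Two cases remain open. For routing with a known distribution our upper and lower bounds do not match, and our lower bounds do not apply to undirected networks.

\subsection{Related Work}

\noindent\textbf{Adversarial Arrivals:}
Aspnes et al.\ \cite{AAFPW} obtained the ratio $O(\log m)$ for routing by means of an exponential potential. Matching lower bounds repeatedly halve a set of heavily loaded resources \cite{ANR,AAFPW}. Our networks use the same halving idea. The additional point is that in a network, a \emph{single} request suffices for each halving step. For the $\ell_p$ norm of the loads, the greedy algorithm is $O(p)$-competitive \cite{AAGKKV,Molinaro}.

\smallskip
\noindent\textbf{Random Order:}
Gupta and Molinaro \cite{GM} and Molinaro \cite{Molinaro} obtain near-optimal loads up to an additive term. The closest works to ours are by Nguyen Kim Thang \cite{Thang} and by Im et al.\ \cite{IKLPP}. The former gives an $O(\log m/\log\log m)$ ratio for routing when the optimal routing is sufficiently congested. The latter gives the same order for unrelated machines, by an argument that extends to arbitrary load vectors, and proves the $\Omega(\sqrt{\log m})$ lower bound. The order of magnitude in our upper bound is therefore not new; its constant is. From \cite{GM,Molinaro,IKLPP} we take two ideas: comparing each greedy step with the offline choice for the same request, and never letting one potential see the whole input. A recent preprint \cite{Tight} studies load balancing under random-order and unknown i.i.d.\ arrivals.

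\smallskip
\noindent\textbf{Known Distributions:}
The $\Theta(\log\log m)$ bound for two random choices \cite{ABKU} was extended to regular graphs in \cite{KP} and to all graphs by Bansal et al.\ \cite{BPSS}. Oblivious routing with random demands is studied in \cite{HKLR}. Our lower bounds hold for fully adaptive algorithms.

\smallskip
\noindent\textbf{Offline Congestion:}
Randomized rounding gives an $O(\log m/\log\log m)$-approximation \cite{RT}. In directed networks this is best possible under a complexity assumption \cite{CGKT}. Our lower bounds have a different source, since their instances are easy to solve offline.

\section{Problem Setting and Overview of Results}\label{sec:setting}

We write $[k]=\{1,\dots,k\}$ and $\lambda=\ln\ln m$. Asymptotic statements are for $m\to\infty$ unless stated otherwise.

\subsection{The Generalized Load Balancing Problem}

There are $m$ resources, and $n$ requests arrive one at a time. A request is a nonempty finite set of \emph{options}, each a vector in $\mathbb{R}_{\ge0}^m$. The algorithm must irrevocably choose one option when the request arrives. The \emph{load vector} $\ell$ is the sum of the chosen options, and the cost is the \emph{congestion} $\ALG=\|\ell\|_\infty$. This is Generalized Load Balancing \cite{Molinaro}. It has the following special cases.

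\smallskip
\noindent\textbf{Online Routing.} The resources are the edges of a known directed network with capacities $c_e$. A request consists of a source, a sink and a demand $\delta$. Each source--sink path is an option, which places load $\delta/c_e$ on each of its edges.

\smallskip
\noindent\textbf{Unrelated Machines and Graph Balancing.} On unrelated machines, every option has one nonzero coordinate. In graph balancing, every request consists of two unit vectors.

\subsection{Arrival Processes}

We consider three models.
\begin{enumerate}
\item \emph{Random order.} An adversary fixes $n$ requests, which arrive in a uniformly random order.
\item \emph{Unknown i.i.d.} The requests are independent draws from a distribution that is hidden from the algorithm.
\item \emph{Known i.i.d.} The requests are independent draws from a distribution that is given to the algorithm.
\end{enumerate}
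Our algorithms do not use $n$. Our lower bounds hold even when $n$ is known.

\subsection{The Offline Benchmark}

Let $\OPT$ be the least congestion achievable with all requests known in advance. An algorithm is \emph{$c$-competitive} if $\E[\ALG]\le c\,\E[\OPT]$ on every instance with at most $m$ resources. Expectations are over the arrivals and the algorithm's random choices. In random order, $\OPT$ is deterministic.

Conditioned on their multiset, i.i.d.\ requests are in uniformly random order. Hence an upper bound for one model holds for all later models in the list above.

\subsection{Overview of our Approach and Results}

The table gives the optimal ratios. All upper bounds in it follow from Theorem~\ref{thm:upper}.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c|c}
 & Online Routing & Generalized Load Balancing & Lower bound\\ \hline
Random order & $(1+o(1))\frac{\ln m}{\ln\ln m}$ & $(1+o(1))\frac{\ln m}{\ln\ln m}$ & Theorem~\ref{thm:lower}\\
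Unknown i.i.d. & $\Theta\big(\frac{\log m}{\log\log m}\big)$ & $\Theta\big(\frac{\log m}{\log\log m}\big)$ & Theorem~\ref{thm:unknown}\\
Known i.i.d. & $\Omega\Big(\sqrt{\frac{\log m}{\log\log m}}\Big)$, $O\big(\frac{\log m}{\log\log m}\big)$ & $\Theta\big(\frac{\log m}{\log\log m}\big)$ & Theorems~\ref{thm:known}, \ref{thm:general}
\end{tabular}
\end{center}

For the lower bound, we build a network with $O(2^L)$ edges on which $L$ requests can force congestion $L$ while $\OPT=1$. The requests must arrive in one particular order, which has probability $1/L!$. Among $L!\,2^{O(L)}$ disjoint copies, this order and the algorithm's unlucky choices occur together somewhere. The total size is $m=L!\,2^{O(L)}$, which gives $L\sim\ln m/\ln\ln m$.

For the upper bound, we use an exponential potential whose scale is determined by the current loads, so that it needs no estimate of $\OPT$. We also divert a very thin stream of requests to a second potential. This keeps the next request unpredictable for the first potential, at a lower-order cost.

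\section{The Self-Scaling Potential and the Two-Stream Policy}\label{sec:policy}

This section applies to Generalized Load Balancing.

\subsection{The Self-Scaling Potential}

\begin{definition}[Potential]
For parameters $a,h>0$ and a vector $x\in\mathbb{R}^m_{\ge0}$, let
\[
N(x)=\inf\Big\{\Lambda>0:\ \frac1m\sum_{i\in[m]} e^{a x_i/\Lambda}\le e^{h}\Big\}.
\]
\end{definition}

This is an Orlicz norm; see \cite{KMS} for other uses of such norms in online algorithms. The average in the definition is continuous and nonincreasing in $\Lambda$. It is therefore at most $e^h$ for every $\Lambda>0$ with $\Lambda\ge N(x)$. Keeping only the largest term gives
\begin{equation}\label{eq:sup}
\|x\|_\infty\le \frac{h+\ln m}{a}\,N(x).
\end{equation}
The next lemma bounds the effect of adding one option by a linear function of that option.

\begin{lemma}[One-Step Bound]\label{lem:step}
Let $\Lambda>0$ satisfy $\Lambda\ge N(x)$, and let $w$ be the probability vector with $w_i$ proportional to $e^{ax_i/\Lambda}$. For every $v\in[0,\Lambda]^m$,
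\[
N(x+v)\le \Lambda+\frac{e^a}{h}\,\langle w,v\rangle .
\]
\end{lemma}

\begin{proof}
Put $\eta=e^a\langle w,v\rangle/\Lambda$. By convexity, $e^{au}\le 1+e^a u$ for $u\in[0,1]$. Hence
\[
\frac1m\sum_i e^{a(x_i+v_i)/\Lambda}\le\Big(\frac1m\sum_i e^{ax_i/\Lambda}\Big)(1+\eta)\le e^{h+\eta}.
\]
Let $\kappa=1+\eta/h\ge1$. The map $y\mapsto y^{1/\kappa}$ is concave, so Jensen's inequality gives
\[
\frac1m\sum_i e^{a(x_i+v_i)/(\kappa\Lambda)}\le e^{(h+\eta)/\kappa}=e^h .
\]
Thus $N(x+v)\le\kappa\Lambda$, which is the claim.
\end{proof}

\subsection{The Greedy Rule on a Random Sample}

The rule $\textsc{Greedy}(a,h)$ keeps the sum $x$ of the options that it has chosen so far. For each new request it chooses an option $v$ minimizing $N(x+v)$.

\begin{proposition}\label{prop:sample}
Fix $n$ requests with optimal congestion $\OPT$. Run $\textsc{Greedy}(a,h)$ on $k\le n$ of them, drawn uniformly without replacement, and let $x^k$ be the resulting load vector. Then
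\[
\E\|x^k\|_\infty\le\frac{h+\ln m}{a}\Big(1+\frac{e^a\rho}{h}\Big)\OPT,
\qquad\text{where }\ \rho=\sum_{s=0}^{k-1}\frac1{n-s}.
\]
\end{proposition}

\begin{proof}
If $\OPT=0$, then every request has the zero option and the rule chooses it. Assume $\OPT>0$. Fix an optimal solution, and let $o^j$ be its option for request $j$. Every coordinate of $\sum_j o^j$ is at most $\OPT$.

Let $x^s$ be the load vector after $s$ requests, and set $\Lambda_s=\max\{N(x^s),\OPT\}$. Let $w^s$ be the vector of Lemma~\ref{lem:step} for $x^s$ and $\Lambda_s$. Both $\Lambda_s$ and $w^s$ are determined by the first $s$ draws.

Suppose that the next request is $j$. Then $o^j\in[0,\Lambda_s]^m$, and the greedy choice is at least as good as $o^j$. Lemma~\ref{lem:step} therefore gives
\[
\Lambda_{s+1}\le\Lambda_s+\frac{e^a}{h}\langle w^s,o^j\rangle .
\]
Given the first $s$ draws, $j$ is uniform among the remaining $n-s$ requests. Since $w^s$ is a probability vector, the conditional expectation of $\langle w^s,o^j\rangle$ is at most $\OPT/(n-s)$. Summing over $s$ and using $\Lambda_0=\OPT$, we get $\E[\Lambda_k]\le(1+e^a\rho/h)\OPT$. The result follows from \eqref{eq:sup}.
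\end{proof}

\subsection{The Two-Stream Policy}

If one copy of the rule handles all the requests, then $\rho\approx\ln n$, which is unbounded in terms of $m$. The standard remedy is to split the input into two halves \cite{GM,Molinaro,IKLPP}, and this doubles the bound. Proposition~\ref{prop:sample} suggests a very unequal split. Withholding a $1/K$ fraction of the requests reduces $\rho$ to about $\ln K$. The withheld requests themselves have $\rho\approx1/K$, so they can be handled with a much larger parameter $a$.

\begin{algo}[Two-Stream Policy]\label{alg:two}
Let $K=\lceil e^{\lambda^2}\rceil+1$. Maintain two copies of the greedy rule, each with its own load vector.
\begin{enumerate}
\item If $t$ is not a multiple of $K$, give the $t$-th request to $\textsc{Greedy}\big(\lambda-4\ln\lambda,\ (\ln m)/\lambda\big)$.
\item If $t$ is a multiple of $K$, give it to $\textsc{Greedy}\big(\lambda^2,\ \ln m\big)$.
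\end{enumerate}
\end{algo}

The policy is stated for $m$ large enough that its parameters are positive. An instance with fewer resources can be padded with unused ones.

\begin{remark}[Implementation for Routing]
For a request with demand $\delta$ and a trial value $\Lambda$, give edge $i$ the length $e^{ax_i/\Lambda}(e^{a\delta/(c_i\Lambda)}-1)$. Some path $v$ satisfies $N(x+v)\le\Lambda$ if and only if the shortest path has length at most $me^h-\sum_i e^{ax_i/\Lambda}$. A greedy step thus reduces to bisection on $\Lambda$ with shortest-path computations. A relative error of $\varepsilon/t^2$ at step $t$ multiplies the bound of Proposition~\ref{prop:sample} by at most $e^{2\varepsilon}$.
\end{remark}

\section{Optimal Ratios for Random-Order Arrivals}\label{sec:random}

The following two theorems together determine the ratio.

\begin{theorem}\label{thm:upper}
For Generalized Load Balancing in random order, Algorithm~\ref{alg:two} satisfies
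\[
\E[\ALG]\le\Big(1+O\Big(\frac{\ln\lambda}{\lambda}\Big)\Big)\frac{\ln m}{\ln\ln m}\,\OPT .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For every sufficiently large $m$, there is a directed acyclic network with at most $m$ edges, all of unit capacity, with the following property. For every randomized online algorithm there is a set of unit-demand requests with $\OPT=1$ on which, in random order,
\[
\E[\ALG]\ge\frac{\ln m}{\ln\ln m}.
\]
\end{theorem}

\subsection{Performance of the Two-Stream Policy}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Each stream occupies a fixed set of positions in a random permutation. It is therefore a uniform sample without replacement. Each copy of the rule sees only its own stream, so Proposition~\ref{prop:sample} applies to both copies. Let $q=\lfloor n/K\rfloor$.

The first stream has $n-q$ requests. Since $n<(q+1)K$, for large $m$ we have
\[
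\rho=\sum_{i=q+1}^{n}\frac1i\le1+\ln\frac{n}{q+1}\le1+\ln K\le2\lambda^2 .
\]
Here $e^a=(\ln m)/\lambda^4$ and $h=(\ln m)/\lambda$, so $e^a\rho/h\le2/\lambda$. The expected congestion of this stream is at most
\[
\frac{(1+1/\lambda)(1+2/\lambda)}{\lambda-4\ln\lambda}\,\ln m\cdot\OPT .
\]
The second stream has $q$ requests, so $\rho\le q/(n-q)\le1/(K-1)\le e^{-\lambda^2}$. Its expected congestion is at most
\[
\frac{2\ln m}{\lambda^2}\Big(1+\frac1{\ln m}\Big)\OPT .
\]
The total congestion is at most the sum of the congestions of the two streams.
\end{proof}

\subsection{The Nested-Interval Network}

We now describe the network used in all our routing lower bounds. Fix integers $b\ge2$ and $L\ge1$. Take the complete ordered $b$-ary tree whose root has depth $0$ and whose leaves have depth $L$.

\begin{definition}[Gadget]
The gadget consists of the following edges, all of unit capacity.
\begin{enumerate}
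\item Each leaf $z$ has a \emph{leaf edge} $\alpha_z\to\beta_z$. If $z'$ is the next leaf to the right, there is also an edge $\beta_z\to\alpha_{z'}$. These edges form one directed path, called the \emph{spine}. For a tree node $u$ whose first and last leaves are $z$ and $z'$, let $I(u)$ be the part of the spine from $\alpha_z$ to $\beta_{z'}$.
\item Each internal node $v$ has a source $s_v$ and a sink $t_v$. For every child $u$ of $v$, there is an edge from $s_v$ to the first vertex of $I(u)$, and an edge from the last vertex of $I(u)$ to $t_v$.
\end{enumerate}
The network $\mathcal N(b,L,R)$ is the disjoint union of $R$ gadgets. A \emph{request at $v$} is a unit demand from $s_v$ to $t_v$.
\end{definition}

The network is acyclic. A gadget has $2b^L-1$ spine edges and $2b(b^L-1)/(b-1)\le4b^L$ other edges. Hence $\mathcal N(b,L,R)$ has fewer than $6Rb^L$ edges.

Sources have no incoming edges, and sinks have no outgoing edges. A path from $s_v$ to $t_v$ must therefore enter the spine at the first vertex of some $I(u)$, follow the spine, and leave at the last vertex of some $I(u')$, where $u$ and $u'$ are children of $v$. The intervals of different children are vertex-disjoint, so the path contains all of $I(u)$. We say that it \emph{selects} $u$. For every child $u$ there is also a \emph{direct} path, which uses $I(u)$ and no other spine edge.

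\begin{lemma}[Chains]\label{lem:chain}
Let $v_0,\dots,v_L$ be a root-to-leaf path in one gadget. If, for every $k<L$, some request at $v_k$ selects $v_{k+1}$, then the congestion is at least $L$.
\end{lemma}

\begin{proof}
The leaf edge of $v_L$ belongs to $I(v_{k+1})$ for every $k<L$.
\end{proof}

We will place requests along paths that the algorithm does not know. In each gadget $r\in[R]$, choose a leaf independently and uniformly at random, and let $v_{r,k}$ be its ancestor at depth $k$. A \emph{label} is a pair $(r,k)$ with $0\le k<L$, and it stands for a request at $v_{r,k}$. Given a sequence of labels, call gadget $r$ \emph{sorted} if the first $L$ labels belonging to it are $(r,0),(r,1),\dots,(r,L-1)$, in this order.

\begin{lemma}[Hidden Paths]\label{lem:hidden}
Fix a sequence of labels with $G$ sorted gadgets. For every online algorithm,
\[
\Prob[\ALG<L]\le(1-b^{-L})^G,
\]
where the probability is over the hidden leaves and the algorithm's random choices.
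\end{lemma}

\begin{proof}
Condition on the algorithm's random choices and on the leaves of the unsorted gadgets. For a sorted gadget $r$, let $\xi_{r,k}\in\mathbb Z_b$ be the index of $v_{r,k+1}$ among the children of $v_{r,k}$. These digits are independent and uniform. Let $c_{r,k}\in\mathbb Z_b$ be the index of the child selected at the first occurrence of the label $(r,k)$.

Order the labels of the sorted gadgets by their first occurrence. A request with label $(r',k')$ is determined by the digits $\xi_{r',0},\dots,\xi_{r',k'-1}$. If $r'$ is sorted, the labels of these digits all precede $(r',k')$. Thus every request that arrives up to and including the first occurrence of $(r,k)$ is determined by digits that strictly precede $(r,k)$. The same is then true of $c_{r,k}$.

It follows that each difference $\xi_{r,k}-c_{r,k}$ is uniform given all earlier digits, which determine all earlier differences. So the differences are independent and uniform. If all $L$ differences of one gadget vanish, Lemma~\ref{lem:chain} gives $\ALG\ge L$. This happens with probability $b^{-L}$, independently for each of the $G$ gadgets.
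\end{proof}

\subsection{The Matching Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Use $\mathcal N(2,L,R)$ with $R=L\cdot L!\,2^L$. Choose the hidden leaves as above, and take one request for each of the $RL$ labels.

Offline, route the request at $v_{r,k}$ on the direct path through the child other than $v_{r,k+1}$. These children have disjoint subtrees, so $\OPT=1$ for every choice of leaves.

The random order of the labels is independent of the leaves. Each gadget is sorted with probability $1/L!$, independently of the other gadgets. By Lemma~\ref{lem:hidden},
\[
\Prob[\ALG<L]\le\E\big[(1-2^{-L})^G\big]=\Big(1-\frac1{L!\,2^L}\Big)^{R}\le e^{-L}.
\]
Hence $\E[\ALG]\ge L(1-e^{-L})\ge L-1$. By averaging, this inequality also holds for some fixed choice of leaves.

The network has fewer than $6L\cdot L!\,4^L$ edges. Let $L$ be the largest integer for which this quantity is at most $m$. Maximality gives $\ln m\le L(\ln L+O(1))$. Also $L!\le m$, so $L=O((\ln m)/\lambda)$ and $\ln L\le\lambda-\ln\lambda+O(1)$. Therefore
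\[
L-1\ge\frac{\ln m}{\lambda-\ln\lambda+O(1)}-1\ge\frac{\ln m}{\lambda}
\]
for all sufficiently large $m$.
\end{proof}

\begin{remark}[Splittable Demands]
Suppose that the algorithm may split a request among several paths. At least half of the flow enters the interval of one of the two children; call that child selected. The same proof gives $\E[\ALG]\ge(\ln m)/(2\ln\ln m)$. The proof of Theorem~\ref{thm:upper} applies unchanged to splittable demands, so their ratio is also $\Theta(\log m/\log\log m)$.
\end{remark}

\subsection{Other Norms}

The same network determines the order of the ratio when the cost is $\|\ell\|_p$. Here the benchmark is the least $\ell_p$ norm achievable offline.

\begin{theorem}\label{thm:lp}
For every $p\ge2$, Generalized Load Balancing with cost $\|\ell\|_p$ has a deterministic $(2ep/\ln p)$-competitive algorithm in random order. As $p\to\infty$, no randomized algorithm has ratio below $(1/e-o(1))\,p/\ln p$, even for routing on networks with at most $e^p$ edges.
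\end{theorem}

\begin{proof}
For the lower bound, apply Theorem~\ref{thm:lower} with $m=\lfloor e^p\rfloor$. The algorithm has $\E\|\ell\|_p\ge\E\|\ell\|_\infty\ge(1-o(1))p/\ln p$. The offline routing has norm at most $m^{1/p}\le e$.

For the upper bound, split the requests into odd and even positions. On each stream, greedily minimize the $\ell_p$ norm of that stream's load vector, as in \cite{AAGKKV,Molinaro}. Each stream has $k\le\lceil n/2\rceil$ requests, so $\rho=\sum_{s<k}1/(n-s)\le1$.

Let $o=\sum_jo^j$ be an optimal load vector and let $V=\|o\|_p$. Put $c=p/\ln p$. For one stream, with load vector $x^s$ after $s$ requests, define $\Phi_s=\max\{\|x^s\|_p,\,cV\}^p$.

The function $u\mapsto(x^s_i+u)^p-(x^s_i)^p$ is increasing, convex and zero at $0$, so it is superadditive. Compare the greedy choice with $o^j$ and average over the $n-s$ requests $j$ not yet drawn in this stream. Conditionally on the first $s$ draws, this gives
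\[
\E[\Phi_{s+1}-\Phi_s]\le\frac{\|x^s+o\|_p^p-\|x^s\|_p^p}{n-s}\le\frac{(\|x^s\|_p+V)^p-\|x^s\|_p^p}{n-s}.
\]
The last numerator is increasing in $\|x^s\|_p$, so we may replace $\|x^s\|_p$ by $\Phi_s^{1/p}\ge cV$. The numerator is then at most $((1+1/c)^p-1)\Phi_s\le p\,\Phi_s$. Consequently $\E[\Phi_k]\le(cV)^pe^{p\rho}\le(ecV)^p$. By Jensen's inequality, each stream has expected norm at most $ecV$. Adding the two streams proves the bound.
\end{proof}

\section{Lower Bounds for I.I.D.\ Arrivals}\label{sec:iid}

Theorem~\ref{thm:upper} holds in both i.i.d.\ models. The lower bound needs more care, because independent draws may repeat a request many times and so raise $\OPT$. We absorb the repetitions by increasing the arity $b$.

\begin{theorem}\label{thm:unknown}
For Online Routing with unknown i.i.d.\ requests, every randomized algorithm has competitive ratio $\Omega(\log m/\log\log m)$.
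\end{theorem}

\begin{theorem}\label{thm:known}
For Online Routing with known i.i.d.\ requests, every randomized algorithm has competitive ratio $\Omega(\sqrt{\log m/\log\log m})$.
\end{theorem}

Both proofs use $n=2RL$ requests in $\mathcal N(b,L,R)$, each of which falls in a uniformly random gadget. The next lemma collects the facts that they share. Call a gadget \emph{active} if it receives at least $L$ requests.

\begin{lemma}\label{lem:iid}
Suppose that $2RL$ requests are assigned to gadgets independently and uniformly, and are placed at arbitrary internal nodes of those gadgets. Then $\E[\OPT]\le1+(\ln R+4L)/b$. Moreover, with probability at least $1-4/L$, at least $R/2$ gadgets are active.
\end{lemma}

\begin{proof}
We first show that any group of at most $b$ requests in one gadget can be routed with congestion $1$. Process them in any order. For a request at $v$, choose a child $u$ such that no request of the group lies in the subtree rooted at $u$, and no earlier request at $v$ has chosen $u$. Each of the other requests rules out at most one child, so such a child exists. Use the direct path through $u$.

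The chosen children are distinct. None is a proper ancestor of another, since its subtree would then contain the other's request. So the paths are edge-disjoint.

Let $n_r$ be the number of requests in gadget $r$. Splitting them into groups gives $\OPT\le1+\max_rn_r/b$. Each $n_r$ is binomial with mean $2L$, so $\E[e^{n_r}]\le e^{2L(e-1)}\le e^{4L}$. By Jensen's inequality,
\[
\E\Big[\max_r n_r\Big]\le\ln\sum_r\E[e^{n_r}]\le\ln R+4L .
\]
Finally, Chebyshev's inequality gives $\Prob[n_r<L]\le2/L$. By Markov's inequality, more than half of the gadgets are inactive with probability at most $4/L$.
\end{proof}

\subsection{Routing with an Unknown Distribution}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
Let $b=L^2$ and $R=2L\cdot L^{3L}$. Choose the hidden leaves as before. The request distribution is uniform over the $RL$ requests at the nodes $v_{r,k}$. Equivalently, the labels are i.i.d.\ uniform and independent of the leaves. Since $\ln R=o(b)$, Lemma~\ref{lem:iid} gives $\E[\OPT]\le1+o(1)$ for every choice of leaves.

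Condition on the gadget of each request, and suppose that at least $R/2$ gadgets are active. The depths in the labels are still independent and uniform. Each active gadget is thus sorted with probability $L^{-L}$, independently of the others. By Lemma~\ref{lem:hidden}, the conditional probability that $\ALG<L$ is at most
\[
(1-L^{-L}b^{-L})^{R/2}\le e^{-L}.
\]
Hence $\E[\ALG]\ge(1-4/L-e^{-L})L$. By averaging, this holds for some fixed choice of leaves, and so for some fixed distribution. The network has $L^{O(L)}$ edges, so we may take $L=\Omega(\log m/\log\log m)$.
\end{proof}

\subsection{Routing with a Known Distribution}

A known distribution cannot hide a path. We instead spread the distribution over the whole tree, and wait for a gadget in which the requests happen to follow the algorithm's choices.

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Let $b=L^3$, and set
\[
q=\prod_{k=0}^{L-1}\frac1{Lb^k},\qquad R=\frac{2L}{q}.
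\]
To draw a request, choose a uniform gadget, a uniform depth in $\{0,\dots,L-1\}$, and a uniform node at that depth. We have $\ln R=O(L^2\ln L)=o(b)$, so $\E[\OPT]\le1+o(1)$ by Lemma~\ref{lem:iid}.

Condition on the algorithm's random choices and on the gadget of each request, and suppose that at least $R/2$ gadgets are active. For $0\le k<L$, we assign a \emph{target} node of depth $k$ to the $(k+1)$-st request of each active gadget.
\begin{itemize}
\item For $k=0$, the target is the root.
\item For $k\ge1$, if the previous request of the gadget had depth $k-1$, the target is the child that it selected.
\item Otherwise, the target is the leftmost node of depth $k$.
\end{itemize}
The target is determined before the request is drawn. Whatever the past, the request lands on its target with probability $1/(Lb^k)$. These events are therefore mutually independent.

If the first $L$ requests of a gadget all land on their targets, then Lemma~\ref{lem:chain} gives $\ALG\ge L$. So the conditional probability that $\ALG<L$ is at most $(1-q)^{R/2}\le e^{-L}$. As before, $\E[\ALG]\ge(1-4/L-e^{-L})L$. The network has $\exp(O(L^2\ln L))$ edges, so we may take $L=\Omega(\sqrt{\log m/\log\log m})$.
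\end{proof}

\subsection{Generalized Load Balancing with a Known Distribution}

The square root in Theorem~\ref{thm:known} arises because each node of the tree needs its own request type. With arbitrary load vectors, polynomially many types in $L$ suffice, and we recover the tight bound.

\begin{theorem}\label{thm:general}
For Generalized Load Balancing with known i.i.d.\ requests, every randomized algorithm has competitive ratio $\Omega(\log m/\log\log m)$, even if all options are $0/1$ vectors.
\end{theorem}

\begin{proof}
There are $n=L$ requests, with types drawn uniformly from $[L^3]$. The resources are the sequences $\sigma=(\sigma_1,\dots,\sigma_L)$ of distinct types, so there are at most $L^{3L}$ of them.

A request of type $j$ has one option for each set $B\subseteq[L^3]$ with $|B|\le L$. This option places load $1$ on $\sigma$ if $j=\sigma_k$ for some $k$ and none of $\sigma_{k+1},\dots,\sigma_L$ belongs to $B$. Otherwise it places load $0$ on $\sigma$.

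Suppose that the arriving types are distinct, and let $S$ be their set. Offline, choose $B=S$ for every request. A resource $\sigma$ is then loaded only by the request whose type is the last entry of $\sigma$ in $S$. So $\OPT\le1$ in this case. A type is repeated with probability at most $L^2/L^3$, and always $\OPT\le L$. Thus $\E[\OPT]\le2$.

Now consider an online algorithm. After $k$ requests, at most $k(L+1)$ types have either arrived or appeared in a chosen set $B$. The probability that some request has such a type on arrival is at most
\[
\sum_{k=0}^{L-1}\frac{k(L+1)}{L^3}\le\frac12 .
\]
If no request does, then the sequence of arriving types is itself a resource, and all $L$ chosen options load it. Hence $\E[\ALG]\ge L/2$, and the ratio is at least $L/4=\Omega(\log m/\log\log m)$.
\end{proof}

\section{Conclusions}

In directed networks, random order reduces the competitive ratio of online routing from $\Theta(\log m)$ to $(1+o(1))\ln m/\ln\ln m$, and no algorithm can reduce it further. The obstacle is informational and appears already with unit demands on acyclic networks. The optimal ratio is attained by a greedy policy that knows only the number of resources.

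Two questions remain. The first is the ratio for routing with a known distribution, which we have placed between $\Omega(\sqrt{\log m/\log\log m})$ and $O(\log m/\log\log m)$. By Theorem~\ref{thm:general}, a better upper bound would have to use the structure of paths. The second is the ratio for undirected networks. Our upper bound applies to them, but our lower bounds do not, because an undirected path can use the source and sink edges of other requests as shortcuts.

\end{document}
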